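\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\til}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\yy}{\mathbf y}
\DeclareMathOperator{\comass}{comass}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Flat sectors and simplicial volume in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
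\subjclass[2020]{Primary 53C23; Secondary 53C20, 20F67}

\begin{abstract}
We show that a closed nonpositively curved manifold has positive simplicial volume as soon as one point of its universal cover is not surrounded by flat sectors. For an analytic metric, it suffices that one point lies on no flat plane. We also obtain positivity when the $\lceil n/3\rceil$-Ricci curvature is negative at one point. Both results come from lower bounds on the Gromov norm that also apply below the top degree. They give new cases of Gromov's conjecture on negative Ricci curvature, which is not settled here in full.
\end{abstract}

\maketitle

\section{Introduction and Results}

A real homology class can be measured by the number of singular simplices, counted with weights, that are needed to represent it.

\begin{defn}[\cite{Gromov82}]
The Gromov norm $\norm{\alpha}_1$ of $\alpha\in H_p(M,\R)$ is the infimum of $\sum|a_i|$ over the cycles $\sum a_i\sigma_i$ in the class $\alpha$. The simplicial volume $\norm M$ of a closed oriented manifold is the Gromov norm of its fundamental class.
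\end{defn}

From now on $M=\Gamma\backslash X$ is a closed, connected, oriented, smooth Riemannian manifold of dimension $n\ge2$ with nonpositive sectional curvature, and $X$ is its universal cover. Gromov conjectured that $\norm M>0$ if the Ricci curvature is negative. Connell and Wang conjectured that negativity at one point is enough \cite[Conjecture 4.1]{CW20}. Connell, Ruan and Wang expect $\norm M>0$ for every analytic $M$ of rank one \cite[Section 1.3]{CRW}.

Positivity is known for locally symmetric spaces of noncompact type \cite{LS,Bucher}, for hyperbolic and suitable relatively hyperbolic fundamental groups \cite{Min,MY,Fra}, and in dimension four when $\chi(M)\ne0$ \cite{KW}. An analogue for convex projective manifolds was recently proved in \cite{Tam}. The two results closest to ours are the following. We write $\Ric_{k+1}<0$ at $x$ if, for each unit vector $v\in T_xM$, the kernel of $R(\cdot,v)v$ has dimension at most $k$. Thus $\Ric_n<0$ means negative Ricci curvature.

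\begin{theorem}[Connell--Wang \cite{CW19,CW20}]\label{thm:CW}
We have $\norm M>0$ if there is a point $x\in M$ such that either
\begin{enumerate}
\item no geodesic ray from $x$ carries a nonzero parallel normal Jacobi field, or
\item $\Ric_{\lfloor n/4\rfloor+1}<0$ at $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem 1.1 of \cite{CRW}]\label{thm:CRW}
Let $F\subset X$ be a lift of a closed embedded totally geodesic hypersurface of $M$. If every complete geodesic at bounded distance from $F$ lies in $F$, then $\norm M>0$.
\end{theorem}

Our main aim is a criterion that involves only the flat subsets actually present in $X$. It asks for no negative curvature at the chosen point, no hypersurface, and no relative hyperbolicity.

\begin{defn}
A flat sector at $x\in X$ is the image of a closed infinite Euclidean sector of angle in $[0,\pi]$ under a distance preserving map that sends the vertex to $x$. The star $\St(u)$ of a unit vector $u\in T_xX$ is the set of unit vectors $v$ such that $u$ and $v$ are tangent to the two sides of a flat sector at $x$. The point $x$ is balanced if $0$ lies in the convex hull of $\St(u)$ for some $u$. The flat locus $\F\subset M$ is the image of the set of balanced points.
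\end{defn}

Note that $u\in\St(u)$, and that every point on the boundary line of a flat half-plane is balanced. The set $\F$ is closed, by the theorems of Carath\'eodory and Arzel\`a--Ascoli.

\begin{theorem}\label{thm:main}
Let $Z\subset M\setminus\F$ be compact and let $2\le p\le n$. There is a constant $C=C(M,Z)$ with the following property. If $M'\to M$ is a covering and $\omega$ is a closed $p$-form on $M'$ of finite comass, supported in the preimage of $Z$, then
\begin{equation}\label{eq:main}
\Big|\int_\alpha\omega\Big|\le C\comass(\omega)\norm\alpha_1\qquad\text{for all }\alpha\in H_p(M',\R).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
If $\F\neq M$, then $\norm M>0$. More generally, if $p\ge2$ and $\alpha\in H_p(M,\R)$ has zero Gromov norm, then every neighborhood of $\F$ contains a cycle representing $\alpha$.
\end{corollary}

A side of a flat sector of positive angle carries a parallel normal Jacobi field, so this contains Theorem \ref{thm:CW}(a). What is new is that parallel Jacobi fields which do not come from flat sectors are allowed. We also recover Theorem \ref{thm:CRW}, with a short proof and without embeddedness.

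\begin{corollary}\label{cor:hyp}
Theorem \ref{thm:CRW} holds for closed immersed totally geodesic hypersurfaces.
\end{corollary}

\begin{corollary}\label{cor:an}
Suppose that the metric is analytic. If some point of $X$ lies on no $2$-flat, then $\norm M>0$. This applies whenever the $2$-flats of $X$ are contained in countably many submanifolds of positive codimension.
\end{corollary}

By Schroeder \cite{Sch}, the last hypothesis holds for every closed analytic $4$-manifold of rank one. So Corollary \ref{cor:an} covers the four-dimensional case left open in \cite[Section 1.3]{CRW}, which can also be deduced from \cite{CRW4,KW}. In any dimension, it places no restriction on how the higher rank submanifolds intersect.

Our second theorem allows flats through every point. It replaces the fraction $1/4$ in Theorem \ref{thm:CW}(b) by $1/3$.

\begin{theorem}\label{thm:ricci}
If $\Ric_{k+1}<0$ on a compact set $Z\subset M$ and $p>3k$, then the conclusion of Theorem \ref{thm:main} holds for $Z$ and $p$. In particular $\norm M>0$ if $\Ric_{\lceil n/3\rceil}<0$ at one point.
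\end{theorem}

\begin{remark}
We do not prove any of the three conjectures above in full. Corollary \ref{cor:an} reduces the analytic one to the assertion that the $2$-flats of a closed analytic manifold of rank one cannot pass through every point. We have not been able to prove that assertion. The converse of Corollary \ref{cor:main} is false, as higher rank locally symmetric spaces show.
\end{remark}

\begin{remark}
The scheme of proof is the one that Connell and Wang use in \cite[Section 3]{CWnorms} to compare the Gromov and harmonic norms: pair a closed form with a straightened cycle, and bound the result by the comass times the Gromov norm. The use of forms with small support comes from \cite{CW20}. Our addition is a regularization of the vector fields that define the barycenter, so that they forget distant vertices at an exponential rate. This plays the role of Mineyev's averaging \cite{Min}, which is also used in \cite{CRW}. We obtain it from Frink's metrization lemma, as Gerasimov does for Floyd maps \cite{Ger}. Our chains are related to the chains of curtains in \cite{PSZ}.
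\end{remark}

Section \ref{sec:angles} turns the absence of balanced points into three statements about angles. In Section \ref{sec:straight} we build the straightening and prove Theorem \ref{thm:main}. The corollaries are derived in Section \ref{sec:cor}. Section \ref{sec:alt} treats the $k$-Ricci condition.

\subsection*{Dictionary of notations}
The letter $C$ denotes constants that may change from line to line and never depend on the vertices of a simplex.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$v_x(y)$ & unit vector at $x$ pointing to $y$, with $v_x(x)=0$\\ \hline
$\angle_x(y,z)$ & angle between $v_x(y)$ and $v_x(z)$\\ \hline
$[y,z]$ & geodesic segment\\ \hline
$\til Z$ & preimage of $Z$ in $X$\\ \hline
$\Delta^p$ & $\{t\in\R^{p+1}: t_i\ge0,\ \sum t_i=1\}$\\ \hline
$\comass$ & supremum of a form over orthonormal frames\\ \hline
\end{tabular}
\end{center}

\section{Relating flat sectors with angles}\label{sec:angles}

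In this section and the next, $Z\subset M\setminus\F$ is compact and $p\ge2$. Any sequence in $\til Z$ can be moved by elements of $\Gamma$ so that it subconverges to a point that is not balanced. We use freely the convexity of the distance function, the fact that two angles of a triangle add up to at most $\pi$, and the comparison inequality
\begin{equation}\label{eq:angle}
d(b,[a,y])\le r<d(a,b)\quad\Longrightarrow\quad \angle_a(b,y)\le\arcsin\frac r{d(a,b)}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $0<\theta<\pi$.
\begin{enumerate}
\item Suppose that $x_k\to x$, $d(x_k,x_k')\to\infty$, $\angle_{x_k}(x_k',y_k)\to\theta$ and $\angle_{x'_k}(x_k,y_k)\to\pi-\theta$. Along a subsequence, $[x_k,x_k']$ converges to a ray $c$ and $y_k$ converges to a point $\zeta\in\partial X$. Moreover $\dot c$ makes the constant angle $\theta$ with the direction of $\zeta$.
\item If a ray or a complete geodesic $c$ makes the constant angle $\theta$ with the direction of $\zeta\in\partial X$, then the rays from $c$ to $\zeta$ fill a flat sector of angle $\theta$ or a flat half-plane, respectively.
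\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivative of $d(\cdot,y_k)$ along $[x_k,x_k']$ is nondecreasing and tends to $-\cos\theta$ at both ends. So it tends to $-\cos\theta$ uniformly. If $y_k$ subconverged to $y\in X$, then $d(c(s),y)$ would have slope $-\cos\theta<1$ for all $s>0$, contrary to the triangle inequality. Hence $y_k$ subconverges to some $\zeta\in\partial X$, and the angles pass to the limit.

(b) For $s<s'$, the two finite angles of the triangle $c(s),c(s'),\zeta$ add up to $\pi$. By \cite[Proposition II.9.3]{BH}, its convex hull is a flat half-strip. Take the increasing union of these half-strips.
\end{proof}

The next lemma says that two distant approximate barycenters with the same weights are aligned with any vertex of large weight.

\begin{lemma}\label{lem:align}
For each $\tau>0$ there is $0<\eps<1/4$ with the following property. Let $x,x'\in\til Z$ with $d(x,x')\ge1/\eps$, let $y_0,\dots,y_p\in X\setminus\{x,x'\}$, and let $t\in\Delta^p$ with $t_0\ge1/(p+1)$. If both $\sum t_iv_x(y_i)$ and $\sum t_iv_{x'}(y_i)$ have length at most $3\eps$, then
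\[
\max\{\angle_x(x',y_0),\ \angle_{x'}(x,y_0)\}\ge\pi-\tau.
\]
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\eps\to0$. We may assume that the weights and the angles $\angle_x(x',y_i)$, $\angle_{x'}(x,y_i)$ converge. Call the limits $t_i$, $a_i$, $a_i'$. Then
\[
a_i+a_i'\le\pi,\qquad \sum t_i\cos a_i=0=\sum t_i\cos a_i'.
\]
The first relation gives $\cos a_i+\cos a_i'\ge0$, so $a_i+a_i'=\pi$ whenever $t_i>0$. Put
\[
I=\{i: t_i>0,\ 0<a_i<\pi\}.
\]
Since $a_0,a_0'\le\pi-\tau$, we have $0\in I$. Exchanging $x$ and $x'$ preserves $I$ and changes the sign of $\sum_It_i\cos a_i$. So we may assume that this sum is at most $0$.

After translating by $\Gamma$, we may also assume that $x$, $v_x(x')$ and $v_x(y_i)$ converge, to $x_\infty\in\til Z$, $u$ and $v_i$. Lemma \ref{lem:limit} gives $v_i\in\St(u)$ for $i\in I$. The other $v_i$ of positive weight are equal to $\pm u$, and $\sum t_iv_i=0$. Hence $\sum_It_iv_i$ is a multiple of $u$, with coefficient $\sum_It_i\cos a_i\le0$. Thus $0$ is in the convex hull of $\St(u)$, and $x_\infty$ is balanced. This is a contradiction.
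\end{proof}

\begin{lemma}\label{lem:turn}
For each $\sigma>0$ there is $\delta>0$ with the following property. Let $x\in\til Z$, $d(x,x^\pm)\ge1/\delta$ and $\angle_x(x^-,x^+)\ge\pi-\delta$. If $y\notin\{x,x^-,x^+\}$ and $\sigma\le\angle_x(x^+,y)\le\pi-\sigma$, then
\[
\angle_{x^-}(x,y)+\angle_{x^+}(x,y)\le\pi-\delta.
\]
\end{lemma}

\begin{proof}
Take counterexamples with $\delta\to0$, $x\to x_\infty\in\til Z$ and $\angle_x(x^+,y)\to\theta\in(0,\pi)$. Then $\angle_x(x^-,y)\to\pi-\theta$. Hence $\limsup\angle_{x^+}(x,y)\le\pi-\theta$ and $\limsup\angle_{x^-}(x,y)\le\theta$. The sum of these two angles exceeds $\pi-\delta$, so they converge to $\pi-\theta$ and $\theta$. Apply Lemma \ref{lem:limit}(a) on both sides. The two limit rays form a complete geodesic through $x_\infty$ that makes a constant angle with the direction of $\zeta=\lim y$. It bounds a flat half-plane by Lemma \ref{lem:limit}(b), so $x_\infty$ is balanced, a contradiction.
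\end{proof}

\begin{lemma}\label{lem:vis}
There are $0<\eta<\pi/8$ and $D>0$ such that $d(z,[a,b])\le D$ whenever $z\in\til Z$ and $\angle_z(a,b)\ge\pi-2\eta$.
\end{lemma}

\begin{proof}
Otherwise there are $z_k\to z\in\til Z$ and $a_k,b_k$ with $\angle_{z_k}(a_k,b_k)\to\pi$ and $d(z_k,[a_k,b_k])\to\infty$. Then $a_k$ and $b_k$ subconverge to the two ends of a geodesic $c$ through $z$. Since $c$ bounds no flat half-plane, there is $r$ such that it bounds no flat strip of width $r$. By \cite[Lemma III.3.1]{Bal}, every geodesic whose endpoints are close enough to those of $c$ in $X\cup\partial X$ passes within $r$ of $z$. This is a contradiction.
\end{proof}

We now fix constants, in this order. Take $\eta,D$ from Lemma \ref{lem:vis}, and $\delta$ from Lemma \ref{lem:turn} with $\sigma=\eta/2$. Put $\tau=\min\{\delta,\eta\}/8$, and take $\eps$ from Lemma \ref{lem:align}. Finally choose $L$ such that
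\begin{equation}\label{eq:L}
L\ge\max\{1/\delta,1/\eps\},\qquad L\sin\eta\ge13D,\qquad 4\sqrt n\,\arcsin(D/L)\le\eps.
\end{equation}

\section{Bounding the Gromov norm by a regularized straightening}\label{sec:straight}

\subsection{Chains and shadows}

Fix $q\in X$. A \emph{$q$-chain of length $N\geq 1$} is a sequence $z_1,\dots,z_N$ in $\til Z$ such that
\[
d(q,z_1)\ge L,\qquad d(z_j,z_{j+1})\ge L,\qquad \angle_{z_j}(q,z_{j+1})\ge\pi-\eta.
\]
The distances $d(q,z_j)$ increase, so any consecutive part of a $q$-chain is a $q$-chain. The \emph{shadow} of $z\in\til Z\setminus\{q\}$ is
\[
O(z)=\{y\ne z:\ \angle_z(q,y)\ge\pi-2\eta\}.
\]
Let $E_N^q\subset X\times X$ be the union of the diagonal and of the sets $O(z)\times O(z)$, where $z$ is the last term of a $q$-chain of length $N$. These relations are symmetric and decrease with $N$. They satisfy $\gamma E^q_N=E_N^{\gamma q}$ for $\gamma\in\Gamma$.

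\begin{lemma}\label{lem:E}
If $(y,y')\in E_1^q$, then $|v_q(y)-v_q(y')|\le\eps/(2\sqrt n)$. For all $N\ge1$,
\[
E^q_{N+1}\circ E^q_{N+1}\subset E^q_N.
\]
\end{lemma}

\begin{proof}
If $y\in O(z)$, then $[q,y]$ passes within $D$ of $z$. The first assertion follows from \eqref{eq:angle} and \eqref{eq:L}.

For the second, let $y,y'\in O(z')$ and $y',y''\in O(z'')$, where $z'$ and $z''$ end $q$-chains of length $N+1$. By symmetry assume $r'=d(q,z')\le r''=d(q,z'')$. Let $z$ be the predecessor of $z'$ in its chain. We show that $y,y''\in O(z)$.

Write $c_b$ for the unit speed geodesic from $q$ to $b$. The angles that define shadows are obtuse, so all the points below are defined. The points $c_y(r')$ and $c_{y'}(r')$ are within $2D$ of $z'$. The points $c_{y'}(r'')$ and $c_{y''}(r'')$ are within $2D$ of $z''$. By convexity $d(c_{y'}(r'),c_{y''}(r'))\le4D$. Hence
\[
d(c_b(r'),z')\le6D\qquad\text{for }b=y\text{ and }b=y''.
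\]
By Lemma \ref{lem:vis}, $z$ is within $D$ of $[q,z']$. It is therefore within $7D$ of a point $m\in c_b([0,r'])$. The segment $[m,b]$ contains $c_b(r')$ and lies in the $7D$-neighborhood of $[z,b]$. Thus $d(z',[z,b])\le13D$. Now \eqref{eq:angle} and \eqref{eq:L} give $b\neq z$ and $\angle_z(z',b)\le\eta$. So $\angle_z(q,b)\ge\pi-2\eta$, as required.
\end{proof}

\begin{prop}\label{prop:W}
There is a $\Gamma$-equivariant family $(W_y)_{y\in X}$ of smooth vector fields on $X$ such that
\begin{enumerate}
\item $|W_y|+|\nabla W_y|\le C$,
\item $|W_y(x)-v_x(y)|\le\eps$ whenever $d(x,y)\ge1$,
\item if $(y,y')\in E_N^q$ for every $q\in B(x,1)$, then at the point $x$
\[
|W_y-W_{y'}|+|\nabla W_y-\nabla W_{y'}|\le C\,2^{-N/2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix $q$. Put $U_0=X\times X$ and $U_j=E^q_{2j-1}$ for $j\ge1$. These relations are symmetric and contain the diagonal. By Lemma \ref{lem:E}, $U_{j+1}\circ U_{j+1}\circ U_{j+1}\subset U_j$. Under these conditions Frink's metrization lemma \cite[Chapter 6, Lemma 12]{Kel} gives a pseudometric $\rho$ on $X$ with
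\[
U_j\subset\{\rho<2^{-j}\}\subset U_{j-1}\qquad(j\ge1).
\]
In particular $\rho\le2^{-N/2}$ on $E_N^q$, and $\{\rho<1/4\}\subset E^q_1$.

Let $v^1,\dots,v^n\colon X\to[-1,1]$ be the coordinates of $v_q$ in an orthonormal basis of $T_qX$. Define $w_q\colon X\to T_qX$ by the coordinates
\[
w^a(y)=\inf_{y'\in X}\big(v^a(y')+8\rho(y,y')\big).
\]
Each $w^a$ is $8$-Lipschitz for $\rho$, and $w^a\le v^a$. A point $y'$ with $\rho(y,y')\ge1/4$ contributes at least $1\ge v^a(y)$ to the infimum. For every other $y'$, the first part of Lemma \ref{lem:E} applies. Hence $|w_q-v_q|\le\eps/2$.

Let $\Pi_{q,x}$ be parallel transport along $[q,x]$. The Hessian of $d(\cdot,y)$ is uniformly bounded outside $B(y,1/2)$. So there is $0<r<1/2$ such that $|\Pi_{q,x}v_q(y)-v_x(y)|\le\eps/2$ whenever $d(q,x)\le r$ and $d(x,y)\ge1$. Choose a finite union $P$ of $\Gamma$-orbits and a smooth equivariant partition of unity $(\phi_q)_{q\in P}$, with $\phi_q$ supported in $B(q,r)$. Construct $w_q$ at one point of each orbit and extend it by the free action of $\Gamma$. Set
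\[
W_y(x)=\sum_{q\in P}\phi_q(x)\,\Pi_{q,x}w_q(y).
\]
Then (b) is immediate. The $1$-jet of $W_y$ at $x$ is a uniformly bounded linear function of the vectors $w_q(y)$ with $q\in P\cap B(x,1)$. This gives (a) and (c).
\end{proof}

\subsection{The straightening}

A barycentric simplex is the set of points at which a convex combination of the vectors $v_x(y_i)$ vanishes. We replace these vectors by $W_{y_i}(x)$, and the zero set by a smooth current.

Let $\Theta$ be the lift to $TX$ of a Thom form of $TM$ supported in the vectors of length less than $\eps$. For $\yy=(y_0,\dots,y_j)$ define
\[
s_\yy\colon\Delta^j\times X\to TX,\qquad s_\yy(t,x)=-\sum_i t_iW_{y_i}(x).
\]
For a $j$-form $\omega$ on $X$, put
\[
\st(\yy)(\omega)=\int_{\Delta^j\times X}\omega\wedge s_\yy^*\Theta .
\]
When $x$ is far away, the vectors $v_x(y_i)$ are nearly equal, so $|s_\yy(t,x)|>\eps$. Hence $\st(\yy)$ is a compactly supported $j$-current.

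\begin{lemma}\label{lem:class}
Let $\Gamma'<\Gamma$, and let $\omega$ be a closed $\Gamma'$-invariant $p$-form on $X$. The cochain on $\Gamma'\backslash X$ that sends a singular simplex to $\st(\yy)(\omega)$, where $\yy$ lists the vertices of a lift, is a cocycle representing $[\omega]$.
\end{lemma}

\begin{proof}
Since $\Theta$ is closed, Stokes' theorem gives
\[
\partial\st(\yy)=\sum_i(-1)^i\st(y_0,\dots,\widehat{y_i},\dots,y_j).
\]
Outside $B(y,1)$, the field $-W_y$ is $\eps$-close to the outward radial unit field. So $\st(y)(1)=1$. Thus $\st$ is an equivariant, augmentation preserving chain map from the smooth singular chains of $X$ to the compactly supported currents. Integration is another such map. The source consists of free $\R\Gamma$-modules, and the augmented target is acyclic because $X$ is diffeomorphic to $\R^n$. The two maps are therefore equivariantly chain homotopic. The lemma follows, since restriction to smooth simplices is an isomorphism in cohomology.
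\end{proof}

Integrating over $\Delta^p$, we can write $\st(\yy)(\omega)=\int_X\omega\wedge T_\yy$ for an $(n-p)$-form $T_\yy$. Its value at $x$ is a smooth function of the $1$-jets of $W_{y_0},\dots,W_{y_p}$ at $x$. This function changes sign when two jets are exchanged, since a transposition reverses the orientation of $\Delta^p$. So it vanishes when two jets agree. By Proposition \ref{prop:W}(a), the jets stay in a compact set modulo $\Gamma$, on which the function is bounded and Lipschitz. We conclude that $|T_\yy|\le C$, and that
\begin{equation}\label{eq:decay}
|T_\yy(x)|\le C\,2^{-N/2}\quad\text{if, for some $i\ne i'$, }(y_i,y_{i'})\in E_N^q\text{ for all }q\in B(x,1).
\end{equation}

\subsection{The mass of a straightened simplex}

\begin{prop}\label{prop:mass}
For all $\yy\in X^{p+1}$ we have $\int_{\til Z}|T_\yy|\,d\vol\le C$.
\end{prop}

\begin{proof}
The balls $B(y_i,1)$ contribute a bounded amount. For $t\in\Delta^p$ let
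\[
A_t=\Big\{x\in\til Z:\ d(x,y_i)\ge1\text{ for all }i,\quad \Big|\sum_i t_iv_x(y_i)\Big|\le3\eps\Big\}.
\]
This set is bounded, because $3\eps<1$. Fix a finite subset of $\Delta^p$ that is $\eps$-dense for the $\ell^1$-distance. Suppose that $x\in\til Z$ lies outside the balls and that $T_\yy(x)\ne0$. Then $|s_\yy(t',x)|\le\eps$ for some $t'$. By Proposition \ref{prop:W}(b), $x\in A_t$ for some $t$ in the finite subset. It therefore suffices to bound the integral over one set $A_t$. After relabeling, $t_0\ge1/(p+1)$.

\smallskip
\emph{Step 1: $A_t$ follows a nearly straight sequence of points.}
Let $x_1,\dots,x_m$ be a maximal $L$-separated subset of $A_t$, listed by increasing distance from $y_0$. Apply Lemma \ref{lem:align} to each pair. The obtuse angle occurs at the point nearer to $y_0$, so
\begin{equation}\label{eq:straight}
\angle_{x_j}(y_0,x_l)\ge\pi-\tau,\qquad\angle_{x_l}(y_0,x_j)\le\tau\qquad(j<l).
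\end{equation}
By convexity, $d(y_0,x_{j+1})\ge d(y_0,x_j)+L\cos\tau$. Hence
\begin{equation}\label{eq:far}
d(x_j,x_l)\ge|j-l|L/2.
\end{equation}

\smallskip
\emph{Step 2: with boundedly many exceptions, each vertex lies ahead or behind.}
Fix a vertex $y$ of $\yy$ and put $\theta_j=\angle_{x_j}(y_0,y)$. Say that $y$ is \emph{ahead} at $j$ if $\theta_j>\pi-\eta$, and \emph{behind} at $j$ if $\theta_j<\eta$. Call the remaining indices \emph{intermediate}. For $j<l$, \eqref{eq:straight} gives
\begin{equation}\label{eq:two}
\angle_{x_j}(x_l,y)\ge\pi-\theta_j-\tau,\qquad\angle_{x_l}(x_j,y)\ge\theta_l-\tau.
\end{equation}
These two angles add up to at most $\pi$, so
\begin{equation}\label{eq:mono}
\theta_l\le\theta_j+2\tau\qquad(j\le l).
\end{equation}
In particular, every index at which $y$ is ahead precedes every index at which it is behind.

Let $1<j<m$ be intermediate. By \eqref{eq:straight}, we have $\angle_{x_j}(x_{j-1},x_{j+1})\ge\pi-2\tau$, and $\angle_{x_j}(x_{j+1},y)$ is within $\tau$ of $\pi-\theta_j$. So Lemma \ref{lem:turn} applies to $x_{j-1},x_j,x_{j+1}$. Together with \eqref{eq:two}, it gives
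\[
\theta_{j+1}\le\theta_{j-1}-\delta+2\tau.
\]
By \eqref{eq:mono}, it follows that $\theta_{j'-1}\le\theta_{j-1}-\delta/2$ for all $j'\ge j+2$. Hence at most $4\pi/\delta+4$ indices are intermediate.

Let $J$ consist of $1$, $m$ and, for each vertex, its intermediate indices and the last index at which it is ahead (if there is one). Then $|J|\le C$. On an interval of indices that misses $J$, each vertex is ahead throughout or behind throughout.

\smallskip
\emph{Step 3: exponential decay away from $J$.}
Fix an integer $j_0\ge4/\sin\tau$. Let $l$ be an index whose distance $N$ from $J$ exceeds $j_0$. Since $p+1\ge3$, there are $i\ne i'$ such that $y_i$ and $y_{i'}$ are both ahead, or both behind, at every $j$ with $|j-l|<N$.

Let $q\in B(x_l,2L)$. For $|j-l|\ge j_0$, \eqref{eq:far} and \eqref{eq:angle} give $d(q,x_j)\ge L$ and $\angle_{x_j}(q,x_l)\le\tau$. By \eqref{eq:straight}, the direction $v_{x_j}(q)$ is then within angle $2\tau$ of $v_{x_j}(y_0)$ if $j>l$, and within angle $2\tau$ of $-v_{x_j}(y_0)$ if $j<l$. As $3\tau\le\eta$, the sequences
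\[
x_{l+j_0},\dots,x_{l+N-1}\qquad\text{and}\qquad x_{l-j_0},\dots,x_{l-N+1}
\]
are $q$-chains of length $N-j_0$. The vertices that are ahead lie in the shadow $O(x_{l+N-1})$, and those that are behind lie in $O(x_{l-N+1})$. Thus $(y_i,y_{i'})\in E^q_{N-j_0}$ for all such $q$. By \eqref{eq:decay},
\[
|T_\yy|\le C\,2^{-\operatorname{dist}(l,J)/2}\qquad\text{on }B(x_l,L).
\]
After increasing $C$, this also holds when $N\le j_0$.

The balls $B(x_l,L)$ cover $A_t$ and have uniformly bounded volume. Therefore
\[
\int_{A_t}|T_\yy|\,d\vol\le C\sum_{l=1}^m2^{-\operatorname{dist}(l,J)/2}\le C|J|,
\]
and the last quantity is bounded independently of $\yy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lift $\omega$ to $X$, and let $\sum a_i\sigma_i$ represent $\alpha$. Let $\yy_i$ list the vertices of a lift of $\sigma_i$. Lemma \ref{lem:class} and Proposition \ref{prop:mass} give
\[
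\Big|\int_\alpha\omega\Big|\le\sum_i|a_i|\int_{\til Z}|\omega\wedge T_{\yy_i}|\le C\comass(\omega)\sum_i|a_i|.
\]
Take the infimum over all such cycles.
\end{proof}

\section{Finding points outside the flat locus}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\F\ne M$, apply \eqref{eq:main} to an $n$-form of integral one supported in $M\setminus\F$.

For the second assertion, note that any neighborhood of $\F$ contains a compact neighborhood $V$ with smooth boundary. A class in $H^p(M,\R)$ that restricts to zero on $V$ is represented by a form vanishing near $\F$. By \eqref{eq:main}, it annihilates $\alpha$. By linear duality, $\alpha$ lies in the image of $H_p(V,\R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:an}]
A balanced point $x$ is the vertex of a flat sector of positive angle. Let $P\subset T_xX$ be the plane tangent to this sector. The identity $d(\exp_xa,\exp_xb)^2=|a-b|^2$ holds on a nonempty open subset of $P\times P$. Both sides are analytic, so it holds everywhere, and $\exp_xP$ is a $2$-flat through $x$. Now apply Corollary \ref{cor:main}. For the last assertion, countably many submanifolds of positive codimension have measure zero.
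\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
The function $h=d(\cdot,F)$ is convex, and the stabilizer of $F$ acts cocompactly on $F$. Passing to limits, the hypothesis on $F$ gives the following.
\begin{itemize}
\item[($*$)] There is no sequence of geodesic segments, with lengths tending to infinity, on which $h$ converges uniformly to a positive constant.
\end{itemize}

Let $S$ be a flat sector with $h<1$ at its vertex. The frontier of $S\cap\{h\le1\}$ in $S$ consists of at most two convex arcs, each with total turning at most $2\pi$. A very long arc of this kind contains a long subarc that is uniformly close to its chord. So by ($*$), the length of the frontier is bounded independently of $S$. This has two consequences.
\begin{itemize}
\item[(i)] If $h\le1$ on one ray of $S$ from the vertex, then $h\le1$ on $S$. Otherwise $h>1$ on the tail of another ray, and the frontier meets every large circle about the vertex.
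\item[(ii)] If flat sectors $S_k$ converge to a sector of positive angle contained in $F$, then $h\le1$ on $S_k$ for large $k$. Otherwise, by (i), the frontier meets every ray of $S_k$. It does so at distances from the vertex that tend to infinity, so its length is unbounded.
\end{itemize}

Suppose that $\F=M$. Choose balanced points $x_k\notin F$ converging to $x\in F$. At $x_k$ there are flat sectors $S_{k,0},\dots,S_{k,n}$, where $S_{k,i}$ has sides tangent to $u_k$ and $v_{k,i}$, and $0$ is in the convex hull of the $v_{k,i}$. We may assume that $u_k\to u$ and $S_{k,i}\to S_i$.

The unit vectors tangent to the $S_i$ at $x$ form a connected set that lies in no open hemisphere. Since $F$ is a hypersurface, one of these vectors is tangent to $F$. By (i), $h$ is bounded on the corresponding sector. Being convex and zero at $x$, it vanishes on that sector. So $u$ is tangent to $F$, and the same argument gives $S_i\subset F$ for all $i$.

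Some $S_i$ has positive angle. By (ii), $h\le1$ along the ray of $u_k$ for large $k$. By (i), the same holds along the ray of each $v_{k,i}$. On such a ray $h$ is convex and bounded, and it is not constant, by ($*$) and $h(x_k)>0$. Hence $dh(v_{k,i})<0$ for all $i$. This is impossible, since $0$ is in the convex hull of these vectors. Thus $\F\ne M$, and Corollary \ref{cor:main} applies.
\end{proof}

\section{An alternative approach through $k$-Ricci curvature}\label{sec:alt}

Here we follow the Jacobian estimate of \cite{CW19,CW20}, which goes back to \cite{BCG,CF}. The improvement comes from Lemma \ref{lem:hess}, in which higher derivatives of the curvature give an exponent arbitrarily close to one. Put
\[
f_y=\sqrt{1+d(\cdot,y)^2},\qquad Q(v,e)=-\langle R(e,v)v,e\rangle=Q(e,v)\ge0.
\]
The function $f_y$ is smooth and proper, with $|\nabla f_y|\le1$ and $\nabla^2f_y\ge f_y^{-3}g$.

\begin{lemma}\label{lem:hess}
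For each $0<\kappa<1$ there is $C=C(M,\kappa)$ such that, for every $y\in X$ and every unit vector $e\in TX$,
\[
Q(\nabla f_y,e)\le C\big(\nabla^2f_y(e,e)\big)^\kappa.
\]
\end{lemma}

\begin{proof}
Let $e\in T_xX$ and $r=d(x,y)$. If $r\le1$, the Hessian is bounded below and the claim is clear. Let $r\ge1$, and let $c$ be the unit speed geodesic from $x$ to $y$. Let $Y$ be the Jacobi field along $c$ that starts at the normal component of $e$ and vanishes at $y$. Put $\psi(s)=Q(\dot c(s),Y(s))$ and $I=\int_0^1\psi$. Then $Q(\nabla f_y,e)\le\psi(0)$, and the second variation formula gives
\[
\sqrt2\,\nabla^2f_y(e,e)\ge\int_0^r\big(|Y'|^2+\psi\big)\,ds\ge I.
\]

By convexity $|Y|\le1$. The Jacobi equation and the compactness of $M$ then bound each derivative of $\psi$ on $[0,1]$, uniformly in $e$ and $y$. Apply the equivalence of norms on polynomials of degree less than $N$ to the Taylor polynomial of $\psi$ on $[0,\ell]$. This gives
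\[
\psi(0)\le C_N\big(\ell^{-1}I+\ell^N\big)\qquad(0<\ell\le1).
\]
If $I\le1$, optimizing in $\ell$ yields $\psi(0)\le CI^{N/(N+1)}$, and we choose $N$ with $N/(N+1)\ge\kappa$. If $I>1$, the claim follows because $\psi$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
By compactness there is $c>0$ such that, for each unit vector $v$ over $\til Z$, at most $k$ eigenvalues of the quadratic form $Q(v,\cdot)$ are less than $c$. Put $\kappa=2k/(p-k)$. Then $\kappa<1$, because $p>3k$.

Let $y_0,\dots,y_p\in X$. For $a$ in the spherical simplex $\{a_i\ge0,\ \sum a_i^2=1\}$, let $\sigma(a)$ be the minimum point of $\sum a_i^2f_{y_i}$. The simplices $\sigma$ are smooth, equivariant and compatible with faces. As in Lemma \ref{lem:class}, integrating a closed form over them represents its class. So it suffices to bound $\norm{\Lambda^pd\sigma}$ at the points $a$ with $\sigma(a)\in\til Z$.

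At such a point put
\[
\mathsf K=\sum_ia_i^2\,\nabla^2f_{y_i},\qquad \mathsf H=\sum_ia_i^2\,\nabla f_{y_i}\otimes\nabla f_{y_i}.
\]
Differentiating $\sum a_i^2\nabla f_{y_i}=0$ gives $\mathsf K\,d\sigma=-2\mathsf B$, where $\mathsf B\dot a=\sum a_i\dot a_i\nabla f_{y_i}$. Since $\mathsf B\mathsf B^*\le\mathsf H$,
\begin{equation}\label{eq:jac}
\norm{\Lambda^pd\sigma}\le2^p\,\norm{\Lambda^p\mathsf K^{-1}}\,\norm{\Lambda^p\mathsf H}^{1/2}.
\end{equation}
Let $\lambda$ be the least eigenvalue of $\mathsf K$, with unit eigenvector $e$.

Some $a_i^2$ is at least $1/(p+1)$. If $d(\sigma(a),y_i)\le1$, then $\nabla^2f_{y_i}\ge2^{-3/2}g$. Otherwise $|\nabla f_{y_i}|^2\ge1/2$, and Lemma \ref{lem:hess} bounds $\nabla^2f_{y_i}$ from below on a subspace of codimension $k$. In both cases, all but $k$ eigenvalues of $\mathsf K$ exceed a fixed positive constant. Hence
\[
\norm{\Lambda^p\mathsf K^{-1}}\le C\lambda^{-k}.
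\]

Lemma \ref{lem:hess} and Jensen's inequality give $\sum a_i^2Q(e,\nabla f_{y_i})\le C\lambda^\kappa$. The form $Q(e,\cdot)$ dominates $c$ times the squared length of the orthogonal projection to a subspace of codimension $k$. So the trace of $\mathsf H$ on that subspace is at most $C\lambda^\kappa$. Thus all but $k$ eigenvalues of $\mathsf H$ are at most $C\lambda^\kappa$, and the others are at most $1$. Hence
\[
\norm{\Lambda^p\mathsf H}^{1/2}\le C\lambda^{\kappa(p-k)/2}=C\lambda^k.
\]

The right side of \eqref{eq:jac} is therefore bounded, which proves \eqref{eq:main}. For the last assertion take $p=n$, $k=\lceil n/3\rceil-1$, and an $n$-form of integral one supported near the given point.
\end{proof}

\end{document}
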